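\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Eg}{\mathcal{E}_{\mathfrak{g}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}{\,\lrcorner\,}

\title{Invariant Reduction under Lie Algebras of Higher Symmetries: the Shift Rule and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Druzhkov and Cheviakov proved a shift rule for the reduction of a PDE system by one symmetry $X$: a symmetry that multiplies $X$ by $a$, and an $X$-invariant element of the $\mathcal C$-spectral sequence by $b$, multiplies the reduced element by $a+b$. We construct the reduction for every finite-dimensional Lie algebra $\g$ of point, contact, or higher symmetries, solvable or not, and extend the rule with $a$ replaced by a trace on $\g$. For $\ell$-normal systems, under a transversality condition on symbols, we then determine the kernel of the reduction. A conservation law or a variational $p$-form reduces to zero exactly when its characteristic vanishes on the reduced system. This turns the shift rule into a necessary and sufficient condition. If $\dim\g$ is one less than the number of independent variables, we also prove that reduced presymplectic structures of Euler--Lagrange systems are nondegenerate, and that Hamiltonian operators of the appropriate weight reduce to Poisson bivectors, which obey the opposite shift rule. As examples, we settle a nontriviality question for the Lin--Reissner--Tsien equation and reduce the Schr\"odinger equation by an algebra $\mathfrak{sl}_2(\R)$ consisting entirely of higher symmetries.
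\end{abstract}

\section{Introduction}

Solutions of a system of partial differential equations (PDEs) $\E$ that are fixed by a Lie algebra $\g$ of symmetries satisfy an overdetermined system $\Eg$. To integrate $\Eg$, one wants to know which conservation laws, presymplectic structures and Poisson brackets it inherits from $\E$. Higher symmetries generally have no flows and no orbit spaces, so the usual passage to invariant variables is not available for them.

Druzhkov and Cheviakov~\cite{II} solved this problem for one symmetry $X$. If $\omega$ represents an $X$-invariant element of the group $E_1^{p,q}(\E)$ of Vinogradov's $\mathcal C$-spectral sequence, then $\Lie_X\omega=d_0\vartheta$, and $\vartheta|_{\E_X}$ represents its reduction. The main theorem of their subsequent paper~\cite{IV} is the shift rule
\begin{equation}\label{oldshift}
[X_s,X]=aX,\quad \Lie_{X_s}[\omega]=b\,[\omega]\qquad\Longrightarrow\qquad
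\Lie_{X_s}[\vartheta|_{\E_X}]=(a+b)\,[\vartheta|_{\E_X}].
\end{equation}
When $a+b=0$, it permits a second reduction. Druzhkov~\cite{III} reduced Hamiltonian operators under commutative algebras, subject to conditions under which the reduced cotangent equation can be identified with the cotangent equation of the reduced system.

Two questions remain. First, reducing by one symmetry at a time requires a chain of subalgebras, each an ideal of codimension one in the next. It therefore reaches only solvable algebras. A general multi-reduction theory for rescaled structures, including Poisson brackets under non-solvable algebras, is proposed as a problem in~\cite[Section~6]{IV}. Second, \eqref{oldshift} says nothing if the reduced class is zero, and it gives only a sufficient condition for that class to be rescaled. Nontriviality is left undecided even in the first example of~\cite{IV}.

Our first result, Theorem~\ref{T1}, applies to any finite-dimensional algebra $\g$. It gives reduction maps defined on the Lie algebra homology groups $H_k(\g,E_1^{p,q}(\E))$, which lower $q$ by $k$ and commute with the normalizer of $\g$. Put $\tau(Y)=\operatorname{tr}(\operatorname{ad}_Y|_\g)$ for $Y$ in the normalizer. For $k=\dim\g$ one obtains a reduction $\Red(\Omega)$ of each class with $\Lie_X\Omega=-\tau(X)\Omega$ for all $X\in\g$, and
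\begin{equation}\label{newshift}
\Lie_{Y}\Red(\Omega)=\Red\big(\Lie_Y\Omega+\tau(Y)\Omega\big).
\end{equation}
The rule~\eqref{oldshift} is the case $\dim\g=1$.

The second result, Theorem~\ref{T2}, is a converse. Let $\E$ be $\ell$-normal, with $n$ independent variables, and let the symbols of $\E$ and $\g$ be transversal in the sense of Section~\ref{S:trans}. Then for $\Omega\in E_1^{p,n-1}(\E)$ with characteristic $\psi$,
\[
\Red(\Omega)=0\qquad\Longleftrightarrow\qquad\psi|_{\Eg}=0 .
\]
Together with~\eqref{newshift}, this decides exactly when invariance emerges or is lost, and the reduction itself need not be computed.

The third result concerns transversal algebras of dimension $n-1$, for which $\Eg$ is finite-dimensional. We prove that reduced Lagrangian presymplectic structures are symplectic along the fibers (Theorem~\ref{T3}) and construct reduced Poisson bivectors (Theorem~\ref{T4}). The algebra need not be solvable or unimodular, and the identification of the two cotangent equations follows from transversality.

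Several earlier works are close to ours. Anderson and Fels~\cite{AF} reduce invariant variational bicomplexes under groups of point transformations; unimodularity appears there as a condition for free actions. Anco and Gandarias~\cite{AG} reduce conservation laws to first integrals under algebras of point symmetries and test their nontriviality by multipliers. Theorem~\ref{T2} provides such a test for higher symmetries, for all $p$, and for reduced systems that are still PDEs. The Hamiltonian theory of stationary flows in $1+1$ dimensions goes back to Bogoyavlenskii and Novikov~\cite{BN}. Our transversality condition is a weighted matrix version of the complete intersection condition that Kruglikov~\cite{Kr} uses to prove compatibility of $\Eg$; he credits a similar result to Igonin and Verbovetsky. The descent argument of Section~\ref{S:red} is standard homological algebra, and related equations occur for homotopy moment maps~\cite{CFRZ,RWZ}. The vanishing statements of Section~\ref{S:conv} follow the method of the $k$-line theorem~\cite{KV98}.

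Section~\ref{S:not} fixes notation. Section~\ref{S:red} constructs the reduction, Section~\ref{S:conv} finds its kernel, and Section~\ref{S:fin} treats finite-dimensional reductions. Section~\ref{S:ex} contains examples. An algebraic lemma is proved in the appendix. All functions are smooth, and repeated indices are summed.

\section{Basic notation and definitions}\label{S:not}

We follow the conventions of~\cite{IV}; see~\cite{VinKr,KV98} for details.

\subsection{Jets and differential equations}

Let $M\subset\R^n$ be open and let $\pi\colon M\times\R^m\to M$ be the trivial bundle. (Section~\ref{S:red} applies unchanged to arbitrary manifolds and bundles.) The space $J^\infty(\pi)$ has coordinates $x^i,u^j_\alpha$, the algebra of functions $\F(\pi)$, total derivatives $D_i$ with compositions $D_\alpha$, and Cartan forms $\theta^j_\alpha=du^j_\alpha-D_i(u^j_\alpha)dx^i$. Total derivatives act on forms as Lie derivatives. The evolutionary field with characteristic $\varphi$ is $E_\varphi=D_\alpha(\varphi^j)\partial_{u^j_\alpha}$.

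\medskip\noindent\textbf{Regularity.}
The infinite prolongation $\E$ of a system $F=0$ is given by $D_\alpha F^a=0$. It is \emph{regular} if two conditions hold. First, for large $k$ its images in $J^k(\pi)$ are properly embedded submanifolds, and the projections between them are submersions. Second, the functions $D_\alpha F^a$ generate the ideal of functions vanishing on $\E$. As in~\cite{IV}, we assume that the systems under consideration, including the reduced ones, are regular, project onto $M$, and have no de Rham cohomology in positive degrees.

\medskip\noindent\textbf{Symmetries.}
By a symmetry we mean an evolutionary one, $Y=E_\varphi|_\E$, where $E_\varphi(F)=\Phi_Y(F)$ for an operator $\Phi_Y$ in total derivatives. The linearization of $F$ is $l_F(\varphi)=E_\varphi(F)$. An asterisk on an operator denotes its formal adjoint.

\medskip\noindent\textbf{$\mathcal C$-spectral sequence.}
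The space $E_0^{p,q}(\E)$ consists of the forms with $q$ factors $dx^i$, which we write first, and $p$ factors from the module $\mathcal C\Lambda^1(\E)$ of Cartan forms. One has $d=d_0+d_v$ with $d_0=dx^i\wedge D_i$. The cohomology of $d_0$ is $E_1^{p,q}(\E)$, and $d_v$ induces $d_1$. Lie derivatives along symmetries commute with $d_0$ and $d_v$, and contractions with symmetries anticommute with $d_0$. Elements of $E_1^{p,n-1}(\E)$ are \emph{variational $p$-forms}; for $p=0$ they are \emph{conservation laws}.

\subsection{Characteristics of variational forms}

The system $\E$ is \emph{$\ell$-normal} if no nonzero operator $\Delta$ in total derivatives on $\E$ satisfies $\Delta\circ l_F|_\E=0$. Evolution systems and systems in Kovalevskaya form are examples. For such $\E$, Vinogradov's two-line theorem gives
\begin{equation}\label{twoline}
E_1^{p,q}(\E)=0\qquad\text{for } q\leqslant n-2,\ (p,q)\neq(0,0),
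\end{equation}
and for $n\geqslant2$ the group $E_1^{0,0}(\E)$ consists of locally constant functions.

Let $\Omega\in E_1^{p,n-1}(\E)$ with $p\geqslant1$, and extend a representative $\omega$ to $J^\infty(\pi)$. Modulo forms whose coefficients vanish on $\E$,
\begin{equation}\label{char}
d_0\omega=dx^1\wedge\ldots\wedge dx^n\wedge D_\alpha(d_vF^a)\wedge\gamma^\alpha_a
\end{equation}
for some Cartan $(p-1)$-forms $\gamma_a^\alpha$. The \emph{characteristic} $\psi$ of $\Omega$ has the components $\psi_a=(-1)^{|\alpha|}D_\alpha\gamma^\alpha_a|_\E\in E_0^{p-1,0}(\E)$. For a conservation law we take the characteristic of $d_1\Omega$, which is the usual cosymmetry up to a fixed sign. If $\E$ is $\ell$-normal, then $\psi$ depends only on $\Omega$ and determines it~\cite{VinKr,KV98}. Applying a symmetry $Y$ to~\eqref{char}, one finds that $\Lie_Y\Omega$ has the characteristic
\begin{equation}\label{action}
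\Lie_Y\psi+\Phi_Y^*(\psi).
\end{equation}

If $F$ is the variational derivative of a Lagrangian $L$, then $\E$ carries a $d_1$-closed presymplectic structure $\Omega_L\in E_1^{2,n-1}(\E)$. Applying $d_v$ to the first variation formula shows that its characteristic is $\pm(\theta^1,\ldots,\theta^m)$.

\section{Reduction under a Lie algebra and the shift rule}\label{S:red}

Let $\g$ be a Lie algebra of symmetries of $\E$ with a basis $X_i=E_{\varphi_i}|_\E$, $i=1,\ldots,r$. Denote by $\Eg$ the infinite prolongation of
\[
F=0,\qquad \varphi_1=\ldots=\varphi_r=0 .
\]
Its ideal in $\F(\E)$ is generated by the functions $X(f)$ with $X\in\g$, $f\in\F(\E)$. Hence $(\Lie_X\omega)|_{\Eg}=0$ for every form $\omega$ and every $X\in\g$.

A symmetry $Y$ \emph{normalizes} $\g$ if $[Y,\g]\subset\g$. Since $YX(f)=X(Yf)+[Y,X](f)$, it then restricts to a symmetry $\widetilde Y$ of $\Eg$. The function $\tau(Y)=\operatorname{tr}(\operatorname{ad}_Y|_\g)$ vanishes on commutators of such symmetries.

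For a $\g$-module $V$, the homology $H_k(\g,V)$ is computed by the spaces $\Lambda^k\g\otimes V$ with the differential
\begin{align*}
\partial(Z_1\wedge\ldots\wedge Z_k\otimes v)={}&\sum_i(-1)^{i+1}Z_1\wedge\ldots\widehat{Z_i}\ldots\wedge Z_k\otimes Z_iv\\
&+\sum_{i<j}(-1)^{i+j+1}[Z_i,Z_j]\wedge Z_1\wedge\ldots\widehat{Z_i}\ldots\widehat{Z_j}\ldots\wedge Z_k\otimes v .
\end{align*}
In the top degree this becomes
\begin{equation}\label{top}
\partial(X_1\wedge\ldots\wedge X_r\otimes v)=\sum_i(-1)^{i+1}X_1\wedge\ldots\widehat{X_i}\ldots\wedge X_r\otimes\big(X_i+\tau(X_i)\big)v .
\end{equation}

\begin{lemma}\label{L1}
Let $(K,d)$ be a cochain complex of $\g$-modules, and let $\varrho\colon K\to\overline K$ be a cochain map vanishing on $\g K$. Let $1\leqslant k\leqslant q$, and suppose that $H^j(K)=0$ for $q-k<j<q$. If a $d$-closed element $\omega_k\in\Lambda^k\g\otimes K^q$ represents $c\in H_k(\g,H^q(K))$, then the equations
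\begin{equation}\label{descent}
\partial\omega_j=d\omega_{j-1},\qquad j=k,\ldots,1,\qquad \omega_j\in\Lambda^j\g\otimes K^{q-k+j},
\end{equation}
have a solution. The element $\varrho(\omega_0)$ is closed, and its class $\Red_k(c)\in H^{q-k}(\overline K)/\varrho H^{q-k}(K)$ depends only on $c$.
\end{lemma}

\begin{proof}
The operators $d$ and $\partial$ commute. The first equation is solvable because $\omega_k$ represents a cycle. Once $\omega_j$ is found, $1\leqslant j<k$, we have $d\partial\omega_j=\partial^2\omega_{j+1}=0$. So $\omega_{j-1}$ exists because $H^{q-k+j}(K)=0$. Finally, $d\varrho(\omega_0)=\varrho(\partial\omega_1)=0$, since $\partial\omega_1\in\g K$.

By linearity, it remains to consider $c=0$. Then $\omega_k=\partial\lambda_{k+1}+d\lambda_k$ for some $\lambda_{k+1},\lambda_k$. Whenever $\omega_j=\partial\lambda_{j+1}+d\lambda_j$, we get
\[
d(\omega_{j-1}-\partial\lambda_j)=\partial(\omega_j-d\lambda_j)=0 .
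\]
For $j>1$ this yields $\omega_{j-1}=\partial\lambda_j+d\lambda_{j-1}$. For $j=1$ it shows that $\varrho(\omega_0)=\varrho(\omega_0-\partial\lambda_1)$ is the image of a cocycle of $K$.
\end{proof}

The construction is natural. Let $\varrho'\colon K'\to\overline K{}'$ also satisfy the hypotheses. Suppose that $f\colon K\to K'$ is $\g$-linear, $fd=\varepsilon df$ with $\varepsilon=\pm1$, and $\varrho'f=\bar f\varrho$ for a map $\bar f$ obeying the same sign rule. Then the elements $\varepsilon^{k-j}f\omega_j$ solve~\eqref{descent} in $K'$, so
\begin{equation}\label{natural}
\Red_k(fc)=\varepsilon^k\bar f\,\Red_k(c).
\end{equation}

We call $\Omega\in E_1^{p,q}(\E)$ \emph{admissible} if
\[
\Lie_X\Omega=-\tau(X)\,\Omega\qquad\text{for all } X\in\g .
\]
For unimodular algebras, such as commutative or semisimple ones, this is ordinary invariance. By~\eqref{top}, the group $H_r(\g,E_1^{p,q}(\E))$ consists of the elements $X_1\wedge\ldots\wedge X_r\otimes\Omega$ with $\Omega$ admissible. We write $\Red(\Omega)=\Red_r(X_1\wedge\ldots\wedge X_r\otimes\Omega)$.

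\begin{theorem}\label{T1}
Let $1\leqslant k\leqslant q$, and suppose that $E_1^{p,j}(\E)=0$ for $q-k<j<q$. Then~\eqref{descent} defines a linear map
\[
\Red_k\colon H_k\big(\g,E_1^{p,q}(\E)\big)\longrightarrow E_1^{p,q-k}(\Eg)\big/E_1^{p,q-k}(\E)|_{\Eg}
\]
with the following properties.
\begin{enumerate}
\item[(a)] If $Y$ normalizes $\g$, then $\Lie_{\widetilde Y}\circ\Red_k=\Red_k\circ(\operatorname{ad}_Y\otimes1+1\otimes\Lie_Y)$. In particular, for $k=r$ and admissible $\Omega$,
\begin{equation}\label{shift}
\Lie_{\widetilde Y}\Red(\Omega)=\Red\big(\Lie_Y\Omega+\tau(Y)\Omega\big).
\end{equation}
Thus, if $Y$ multiplies $\Omega$ by $b$, then $\widetilde Y$ multiplies $\Red(\Omega)$ by $b+\tau(Y)$.
\item[(b)] Whenever both sides are defined, $\Red_k$ commutes up to the factor $(-1)^k$ with $d_1$, and with contraction by any symmetry that commutes with $\g$.
\end{enumerate}
\end{theorem}

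\begin{proof}
Apply Lemma~\ref{L1} to the restriction $E_0^{p,\bullet}(\E)\to E_0^{p,\bullet}(\Eg)$. Extend $\operatorname{ad}_Y$ to $\Lambda^\bullet\g$ as a derivation. The operator $\operatorname{ad}_Y\otimes1+1\otimes\Lie_Y$ commutes with $d_0$. It also commutes with $\partial$, by the Jacobi identity and the relation $[\Lie_Y,\Lie_X]=\Lie_{[Y,X]}$. Hence it takes solutions of~\eqref{descent} to solutions. It acts on $\omega_0$ as $\Lie_Y$, while $\operatorname{ad}_Y$ acts on $\Lambda^r\g$ as $\tau(Y)$. This proves (a). Part (b) is~\eqref{natural} with $\varepsilon=-1$.
\end{proof}

\begin{remark}
For $k=1$ the vanishing hypothesis is empty, so the case $r=1$ contains Theorem~1 of~\cite{IV}. For an $\ell$-normal system and $q=n-1$, the hypothesis holds for all $k\leqslant n-1$ by~\eqref{twoline}. The target is then $E_1^{p,n-1-k}(\Eg)$ itself, except in bidegree $(0,0)$. There, as in~\cite{IV}, we work modulo locally constant functions.
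\end{remark}

\begin{remark}\label{Rtwo}
Let $\g$ have the basis $X_s,X$ with $[X_s,X]=aX$. Admissibility means that $\Lie_X\omega=d_0\vartheta$ and $\Lie_{X_s}\omega+a\omega=d_0\vartheta'$, which is the condition $a+b=0$ of~\cite{IV}. Equations~\eqref{descent} give $\omega_1=X\otimes\vartheta'-X_s\otimes\vartheta$ and $d_0\omega_0=\Lie_X\vartheta'-\Lie_{X_s}\vartheta$. Restricting to $\E_X$, we see that $-\omega_0$ represents the result of the two successive reductions.
\end{remark}

\section{The kernel of the reduction and the converse rule}\label{S:conv}

In Sections~\ref{S:conv} and~\ref{S:fin}, the system $\E$ is $\ell$-normal, $F$ has $m$ components, and $1\leqslant r\leqslant n-1$.

\subsection{Transversal algebras}\label{S:trans}

Choose positive integers $\epsilon_1,\ldots,\epsilon_n$ and integers $\mu_1,\ldots,\mu_m$. Give $\theta^j_\alpha$ the \emph{weight} $\mu_j+\sum_i\epsilon_i\alpha_i$; functions carry no weight. Choose also integers $\nu_1,\ldots,\nu_m$ and positive integers $\delta_1,\ldots,\delta_r$ such that, at the points of $\Eg$, the form $d_vF^a$ has weight at most $\nu_a$, and $d_v\varphi_i^j$ has weight at most $\mu_j+\delta_i$.

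Keep the terms of exactly these weights and replace $\theta^j_\alpha$ by $\xi^\alpha\theta^j$. At each point of $\Eg$ this gives polynomial $m\times m$ matrices: $\sigma_0(\xi)$ for $F$, and $\sigma_i(\xi)$ for $\varphi_i$. Their columns correspond to $\theta^1,\ldots,\theta^m$.

We call $\g$ \emph{transversal} if, for some basis and some choice of weights, the following conditions hold.

\medskip\noindent\textbf{1.} Each $[X_i,X_j]$ is a linear combination of those $X_k$ for which $\delta_k<\delta_i+\delta_j$.

\smallskip\noindent\textbf{2.} At each point of $\Eg$, the polynomial $\det\sigma_0$ is nonzero.

\smallskip\noindent\textbf{3.} At each point of $\Eg$, the set of $\xi\in\mathbb C^n$ for which $\sigma_0(\xi),\ldots,\sigma_r(\xi)$ have a common nonzero kernel vector has dimension at most $n-1-r$.

\medskip\noindent
For a scalar equation, conditions 2 and 3 say that the $r+1$ principal symbols form a complete intersection.

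\subsection{Variational forms of the reduced system}

Put $\A=\F(\Eg)$. A \emph{$D$-module} is an $\A$-module $Q$ with commuting operators $D_1,\ldots,D_n$ that satisfy the Leibniz rule over the total derivatives on $\A$. Tensor products and exterior powers of $D$-modules are taken over $\A$. We write $H^q(Q)$ for the cohomology of $d_0=dx^i\wedge D_i$ on $Q$-valued horizontal forms.

Let $\Pp$ and $\Pp'$ be the free $\A$-modules with bases $\theta^j_\alpha=D_\alpha\theta^j$ and $\eta^a_\alpha=D_\alpha\eta^a$, where $\eta^1,\ldots,\eta^m$ are new symbols. Define a morphism of $D$-modules $\ell\colon\Pp'\to\Pp$ by $\eta^a\mapsto d_vF^a$. By the regularity of $\E$,
\[
\M:=\A\otimes_{\F(\E)}\mathcal C\Lambda^1(\E)=\operatorname{coker}\ell .
\]
Since $X_i$ vanishes on $\Eg$, its Lie derivative induces a $D$-module endomorphism of $\M$, namely $\theta^j\mapsto d_v\varphi_i^j$. By the regularity of $\Eg$,
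\[
\N:=\mathcal C\Lambda^1(\Eg)=\M/\g\M,\qquad E_1^{p,q}(\Eg)=H^q(\Lambda^p\N).
\]
Transversality enters only through the next lemma, which is proved in Appendix~\ref{App}.

\begin{lemma}\label{L2}
If $\g$ is transversal, then the sequences
\begin{gather}
0\to\Pp'\xrightarrow{\ \ell\ }\Pp\to\M\to0,\label{res1}\\
0\to\Lambda^r\g\otimes_\R\M\xrightarrow{\ \partial\ }\ldots\xrightarrow{\ \partial\ }\g\otimes_\R\M\xrightarrow{\ \partial\ }\M\to\N\to0\label{res2}
\end{gather}
are exact and consist of projective $\A$-modules. If $r=n-1$, then $\N$ is finitely generated, of rank
\begin{equation}\label{rank}
N=\Big(\sum_a\nu_a-\sum_j\mu_j\Big)\frac{\delta_1\cdots\delta_{n-1}}{\epsilon_1\cdots\epsilon_n}\,.
\end{equation}
\end{lemma}

For a $D$-module $Q$, consider the space of $Q$-valued admissible cosymmetries
\[
\Psi(Q)=\big\{\psi\in Q^m:\ l_F^*(\psi)=0,\ \ \Phi_{X_i}^*(\psi)=-\tau(X_i)\psi,\ \ i=1,\ldots,r\big\}.
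\]
We let $\g$ act on $\M\otimes Q$ through the first factor.

\begin{lemma}\label{L3}
Let $\g$ be transversal. The following statements hold for every $D$-module $Q$, naturally in $Q$.
\begin{enumerate}
\item[(a)] $H^q(\M\otimes Q)=0$ for $q<n-1$, and $H^{n-1}(\M\otimes Q)$ is the kernel of $l_F^*$ on $Q^m$. The element $X_i$ acts on this kernel as $\Phi^*_{X_i}$.
\item[(b)] $H^q(\N\otimes Q)=0$ for $q<n-1-r$. The map of Lemma~\ref{L1} for the projection $\M\otimes Q\to\N\otimes Q$, with $k=r$ and $q=n-1$, is an isomorphism
\[
\Red_Q\colon\Psi(Q)\longrightarrow H^{n-1-r}(\N\otimes Q).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The sequences~\eqref{res1} and~\eqref{res2} split over $\A$, so they remain exact after tensoring with $Q$.

(a) Filter the $\Pp\otimes Q$-valued $q$-forms by $|\alpha|-q$. The associated graded complex is the Koszul complex of $\xi_1,\ldots,\xi_n$ on $\R[\xi]\otimes_\R Q^m$. Therefore $H^q(\Pp\otimes Q)=0$ for $q<n$, and $H^n(\Pp\otimes Q)=Q^m$ through integration by parts:
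\[
\theta^j_\alpha\otimes f\ \sim\ (-1)^{|\alpha|}\theta^j\otimes D_\alpha f .
\]
The same holds for $\Pp'$, and $\ell$ induces $l_F^*$ on $H^n$. The long exact sequence of~\eqref{res1} gives the first two claims. The identity $E_{\varphi_i}(F)=\Phi_{X_i}(F)$ shows that the action of $X_i$ lifts to~\eqref{res1}, with $\eta\mapsto\Phi_{X_i}(\eta)$ on $\Pp'$. This map induces $\Phi_{X_i}^*$.

(b) By (a) and~\eqref{top}, $H_r(\g,H^{n-1}(\M\otimes Q))=\Psi(Q)$. Put $C_j=\Lambda^j\g\otimes_\R(\M\otimes Q)$, $B_0=\N\otimes Q$, and $B_j=\partial C_j$ for $j\geqslant1$. Then $B_r\cong C_r$, and we have exact sequences
\[
0\to B_{j+1}\to C_j\to B_j\to0,\qquad 0\leqslant j<r .
\]
By (a), the connecting map $H^q(B_j)\to H^{q+1}(B_{j+1})$ is bijective for $q\leqslant n-3$. For $q=n-2$ it is injective, and its image is the kernel of $H^{n-1}(B_{j+1})\to H^{n-1}(C_j)$. Composing $r$ such maps, we obtain $H^q(B_0)\cong H^{q+r}(C_r)=0$ for $q<n-1-r$, and
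\[
H^{n-1-r}(B_0)\cong\ker\big(\partial\colon H^{n-1}(C_r)\to H^{n-1}(C_{r-1})\big)=\Psi(Q).
\]
By the definition of a connecting map, this composition lifts a cocycle to a $C_0$-valued form $\omega_0$ and then solves $\partial\omega_j=d_0\omega_{j-1}$ for $\omega_1,\ldots,\omega_r$. These are the equations~\eqref{descent}, so its inverse is $\Red_Q$.
\end{proof}

\begin{theorem}\label{T2}
Let $\g$ be transversal, and let $\Omega\in E_1^{p,n-1}(\E)$, $p\geqslant0$, be admissible with characteristic $\psi$.
\begin{enumerate}
\item[(a)] $E_1^{s,q}(\Eg)=0$ for $s\geqslant1$ and $q<n-1-r$, and $E_1^{1,n-1-r}(\Eg)\cong\Psi(\A)$.
\item[(b)] The reduction $\Red(\Omega)$ is trivial if and only if $\psi|_{\Eg}=0$.
\item[(c)] Let $Y$ normalize $\g$ and let $c\in\R$. Then $\Lie_{\widetilde Y}\Red(\Omega)=c\,\Red(\Omega)$ if and only if
\[
\big(\Lie_Y\psi+\Phi_Y^*(\psi)+(\tau(Y)-c)\psi\big)\big|_{\Eg}=0 .
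\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $s\geqslant1$ and Cartan $1$-forms $\beta_i$, put
\[
\kappa(\beta_1\wedge\ldots\wedge\beta_s)=\sum_i(-1)^{i-1}\beta_i\otimes\beta_1\wedge\ldots\widehat{\beta_i}\ldots\wedge\beta_s .
\]
The morphism $\kappa\colon\Lambda^s\N\to\N\otimes\Lambda^{s-1}\N$ has a left inverse, the exterior product divided by $s$. So it is injective on cohomology, and (a) follows from Lemma~\ref{L3}(b).

To prove (b), first let $p\geqslant1$ and $Q=\Lambda^{p-1}\N$. Apply $\kappa$ on $\E$, then send the first factor to $\M$ and the second to $Q$. This is a $\g$-linear cochain map from $E_0^{p,\bullet}(\E)$ to the complex of $\M\otimes Q$, and it covers the map $\kappa$ on $\Eg$.

Perform the same operation on~\eqref{char}, with the first factor in $\Pp$. Terms containing $D_\alpha(d_vF^a)$ in the second factor vanish. What remains on the right is $dx^1\wedge\ldots\wedge dx^n$ times $\ell(\eta^a_\alpha)\otimes\gamma^\alpha_a|_{\Eg}$. Hence the image of $\Omega$ in $H^{n-1}(\M\otimes Q)$ is $\psi|_{\Eg}$, under the identification of Lemma~\ref{L3}(a). Now~\eqref{natural} gives
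\begin{equation}\label{key}
\kappa\,\Red(\Omega)=\Red_Q(\psi|_{\Eg}).
\end{equation}
Both $\kappa$ and $\Red_Q$ are injective, which proves (b) for $p\geqslant1$.

Let $p=0$ and $q=n-1-r$. By Theorem~\ref{T1}(b) and the case $p=1$, we have $d_1\Red(\Omega)=0$ exactly when $\psi|_{\Eg}=0$. It remains to find the kernel $E_2^{0,q}(\Eg)$ of $d_1$. By (a), all higher differentials leaving this group have zero targets. So it equals $E_\infty^{0,q}(\Eg)$, a quotient of $H^q_{dR}(\Eg)$. It is therefore zero for $q>0$, and it consists of locally constant functions for $q=0$.

Finally, by~\eqref{shift}, the equality in (c) says that the admissible class $\Lie_Y\Omega+(\tau(Y)-c)\Omega$ has trivial reduction. Apply (b) and~\eqref{action}.
\end{proof}

In particular, if $\Lie_Y\Omega=b\,\Omega$, then $\Red(\Omega)$ is $\widetilde Y$-invariant if and only if $b+\tau(Y)=0$ or $\psi|_{\Eg}=0$. Part (a) also explains the weight $-\tau$ in the definition of admissibility: every element of $E_1^{1,n-1-r}(\Eg)$ comes from a cosymmetry of this weight defined along $\Eg$.

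\begin{remark}
Transversality cannot be omitted from (b). Take $u_t=u_{xx}+u_{yy}$ with $\varphi_1=u_x$ and $\varphi_2=u_{xx}$. The conservation law with cosymmetry $1$ is $\g$-invariant, and its reduction is a first integral of $\Eg$. But $\Eg$ is also the reduction by the transversal algebra $\langle X_1\rangle$. By (a), all its first integrals are constant.
\end{remark}

\section{Finite-dimensional reductions}\label{S:fin}

Let $\g$ be transversal and $r=n-1$. By Lemma~\ref{L2}, the system $\Eg$ has dimension $n+N$, and $\N$ is the module of $1$-forms along the fibers of $\Eg\to M$. Admissible conservation laws now reduce to first integrals.

\subsection{First integrals and symplectic forms}

A point $e\in\Eg$ over $x_0\in M$ is a formal invariant solution. Taylor expansion along it,
\[
f\mapsto\sum_\alpha (D_\alpha f)(e)\,(x-x_0)^\alpha/\alpha!\,,
\]
makes $Q_e=\R[[x-x_0]]$ a $D$-module. The module $\N\otimes Q_e$ is free of finite rank over $Q_e$ and carries a flat connection. By the formal Frobenius theorem, taking constant terms identifies $H^0(\N\otimes Q_e)$ with the vertical cotangent space $\N_e$. Likewise, it identifies $D$-module morphisms $\N\to Q_e$ with vertical tangent vectors at $e$. Thus Lemma~\ref{L3} gives an isomorphism
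\begin{equation}\label{cot}
\Psi(Q_e)\longrightarrow\N_e,\qquad\psi\mapsto\gamma_\psi:=\Red_{Q_e}(\psi)|_{x=x_0}.
\end{equation}

\begin{theorem}\label{T3}
Let $\g$ be transversal of dimension $n-1$.
\begin{enumerate}
\item[(a)] Let $I^1,\ldots,I^l$ be the reductions of admissible conservation laws. Then $dI^1,\ldots,dI^l$ are linearly independent at $e\in\Eg$ if and only if the Taylor series of the cosymmetries along $e$ are linearly independent over $\R$.
\item[(b)] If $\E$ is an Euler--Lagrange system and $\Omega_L$ is admissible, then $\Red(\Omega_L)$ is a closed $2$-form on $\Eg$ whose restriction to every fiber of $\Eg\to M$ is symplectic.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\psi^i$ be the characteristics. By Theorem~\ref{T1}(b) and~\eqref{key}, $dI^i=(-1)^r\Red_\A(\psi^i|_{\Eg})$. By naturality for $\A\to Q_e$, its value at $e$ is $(-1)^r$ times the image under~\eqref{cot} of the Taylor series of $\psi^i$.

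(b) The class $\Red(\Omega_L)\in E_1^{2,0}(\Eg)$ is a single $d_0$-closed form, and it is $d_v$-closed by Theorem~\ref{T1}(b). Let $v$ be a vertical vector at $e$, and let $\chi\colon\N\to Q_e$ be the corresponding morphism. Applying $1\otimes\chi$ to~\eqref{key} and taking constant terms, we find
\[
v\ip\Red(\Omega_L)=\pm\gamma_\psi,\qquad\psi=\big(\chi(\theta^1),\ldots,\chi(\theta^m)\big).
\]
If the left-hand side vanishes, then $\psi=0$ by~\eqref{cot}. The forms $\theta^j$ generate $\N$ as a $D$-module, so $\chi=0$ and $v=0$.
\end{proof}

\subsection{Poisson bivectors}

We use the description of Hamiltonian operators in~\cite{KV11} and~\cite[Sections~3,~4]{III}. The cotangent equation $\E^*$ is given by $F=0$, $l_F^*(p)=0$, where $p_1,\ldots,p_m$ are odd variables of degree one. As in~\cite{III}, we assume that $\E^*$ is $\ell$-normal, so that~\eqref{twoline} holds for it. The boundary term in Green's formula for $l_F$ defines a class $\rho\in E_1^{1,n-1}(\E^*)$. It has a representative that is linear in $p$, contains no forms $d_vp_{a\alpha}$, and satisfies~\eqref{char} modulo $l_F^*(p)$ with characteristic $\pm p$. We need three facts from these sources.

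\begin{enumerate}
\item[(i)] A symmetry $\Upsilon$ of $\E^*$ is determined by $\Upsilon\ip d_1\rho$.
\item[(ii)] A symmetry $Y=E_\varphi|_\E$ lifts to the symmetry $\mathcal Y$ of $\E^*$ with characteristic $(\varphi,-\Phi_Y^*(p))$, and $\Lie_{\mathcal Y}\rho=0$.
\item[(iii)] A Hamiltonian operator $\nabla$ defines an odd symmetry $s$ of $\E^*$, of degree one, such that $s(u^j)=\nabla(p)^j$, $[s,s]=0$, and $s\ip d_1\rho=d_1\mathcal H$ for $\mathcal H=-\frac12 s\ip\rho$.
\end{enumerate}
We say that $Y$ \emph{multiplies $\nabla$ by $b$} if $[\mathcal Y,s]=bs$. The idea of reducing $\rho$ and $\mathcal H$ together is due to~\cite{III}. We add a twist of the lifts by $\tau$, and we use Lemma~\ref{L3} to identify the reduced cotangent equation.

\begin{theorem}\label{T4}
Let $\g$ be transversal of dimension $n-1$, and let $\E^*$ be $\ell$-normal. Suppose that each $X\in\g$ multiplies a Hamiltonian operator $\nabla$ by $\tau(X)$. Then there is a unique vertical bivector $P$ on $\Eg$ such that
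\begin{equation}\label{Pdef}
P(\gamma_\psi,\theta^j_\alpha)=D_\alpha\nabla(\psi)^j\big|_{x=x_0}\qquad\text{for all } e\in\Eg,\ \psi\in\Psi(Q_e).
\end{equation}
It is Poisson and is preserved by the total derivatives. If $Y$ normalizes $\g$ and multiplies $\nabla$ by $b$, then $\Lie_{\widetilde Y}P=(b-\tau(Y))P$.
\end{theorem}

\begin{proof}
Uniqueness follows from~\eqref{cot}.

\smallskip\noindent\emph{Step 1: twisted lifts.}
Lifting preserves brackets. Indeed, let $\Upsilon$ be the difference between the bracket of two lifts and the lift of the bracket. It annihilates $\F(\E)$, so $\Upsilon\ip\rho=0$. It also preserves $\rho$. Hence $\Upsilon\ip d_1\rho=0$, and $\Upsilon=0$ by (i).

Let $\mathbb X$ be the symmetry with characteristic $(0,p)$. It commutes with all lifts, and $\Lie_{\mathbb X}\rho=\rho$, $\mathbb X\ip\rho=0$, $[\mathbb X,s]=s$. For $Y$ normalizing $\g$, put $\widehat Y=\mathcal Y-\tau(Y)\mathbb X$. The map $Y\mapsto\widehat Y$ preserves brackets, and $\Lie_{\widehat Y}\rho=-\tau(Y)\rho$. The algebra $\widehat\g\cong\g$ commutes with $s$. So both $\rho$ and $\mathcal H$ are admissible for $\widehat\g$.

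\smallskip\noindent\emph{Step 2: the reduced cotangent equation.}
Factor $\F(\E^*)$ by the differential ideal generated by the characteristics of $\widehat\g$. The result is the exterior algebra $\Lambda^\bullet\N'$, where $\N'$ is the $D$-module with generators $p_1,\ldots,p_m$ and relations
\[
l_F^*(p)=0,\qquad\Phi_{X_i}^*(p)=-\tau(X_i)p .
\]
Let $\N^\vee$ be the module of vertical vector fields on $\Eg$, dual to $\N$. Lemma~\ref{L3} gives bijections, natural in $Q$,
\[
\operatorname{Hom}_D(\N',Q)=\Psi(Q)\cong H^0(\N\otimes Q)=\operatorname{Hom}_D(\N^\vee,Q).
\]
By the Yoneda lemma, the element $\Red_{\N'}(p)\in\N\otimes\N'$, viewed as a map $\N^\vee\to\N'$, is an isomorphism. We use it to identify $\Lambda^\bullet\N'$ with the algebra of vertical polyvector fields. Then $\Red_{\N'}(p)$ becomes the tautological $1$-form. Moreover, for $\psi\in\Psi(Q)$, the substitution $p\mapsto\psi$ becomes the pairing with $\Red_Q(\psi)$.

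\smallskip\noindent\emph{Step 3: the reduction of $\rho$.}
The proof of Theorem~\ref{T1} applies to the map from forms on $\E^*$ to forms over this quotient, and it preserves the degree in $p$. Let $\bar\rho=\Red(\rho)$. By Theorem~\ref{T1}(b), $\mathbb X\ip\bar\rho=0$. So $\bar\rho$ contains no differentials of odd variables, that is, $\bar\rho\in\N\otimes\N'$.

Define a map on elements of $E_0^{1,\bullet}(\E^*)$ of degree one in $p$ as follows. Apply $d_v$, set $p_{a\alpha}=0$ in the coefficients, and replace each remaining $\beta\wedge d_vp_{a\alpha}$ by $\beta\otimes p_{a\alpha}\in\M\otimes\N'$. The relations of $\N'$ make this map well defined and $\g$-linear, and it commutes with $d_0$ up to sign. It sends $\rho$ to $\pm p\in H^{n-1}(\M\otimes\N')$. It covers the analogous map on the quotient, which sends $\bar\rho$ to $\pm\bar\rho$. By~\eqref{natural}, $\bar\rho=\pm\Red_{\N'}(p)$. Thus, up to sign, $d_v\bar\rho$ is the canonical odd symplectic form along the fibers, whose bracket is the Schouten bracket $[\![\cdot,\cdot]\!]$.

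\smallskip\noindent\emph{Step 4: the bivector.}
Since $s$ commutes with $\widehat\g$, it induces a derivation $\bar s$ of $\Lambda^\bullet\N^\vee$ with $\bar s^2=0$. By (iii) and~\eqref{natural},
\[
\bar s\ip d_v\bar\rho=\pm d_v\Red(\mathcal H),\qquad\Red(\mathcal H)\in H^0(\Lambda^2\N^\vee).
\]
Hence $\bar s=\pm[\![P,\cdot]\!]$ for a bivector $P=\pm\Red(\mathcal H)$ preserved by the total derivatives. We fix its sign by $\langle\gamma,\bar sf\rangle=P(\gamma,d_vf)$ for $f\in\A$, $\gamma\in\N$. The equality $\bar s^2=0$ gives $[\![P,P]\!]=0$. Substituting $p\mapsto\psi$ in $\bar s(u^j_\alpha)=D_\alpha\nabla(p)^j$ gives~\eqref{Pdef}.

Finally, by~\eqref{shift}, the restriction of $\widehat Y$ preserves $\bar\rho$. It has degree zero and covers $\widetilde Y$, so it acts on polyvector fields as $\Lie_{\widetilde Y}$. The last claim now follows from $[\widehat Y,s]=(b-\tau(Y))s$.
\end{proof}

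\section{Examples}\label{S:ex}

We first return to the two examples of~\cite{IV}. We then treat a case that neither successive reduction nor the point symmetry methods can reach.

\subsection{The Lin--Reissner--Tsien equation}

For $t>0$, consider the equation $F=w_{yy}-2w_{tx}-w_xw_{xx}=0$ and its symmetries $X$ and $X_s$ with the characteristics
\[
\varphi=4xy-2tyw_x-t^2w_y,\qquad\varphi_s=2w+2tw_t+yw_y .
\]
Here $[X_s,X]=-3X$, $\Phi_X=-2tyD_x-t^2D_y$, and $\Phi_{X_s}=4+2tD_t+yD_y$. By~\eqref{action}, the conservation law $\Omega$ with cosymmetry $1/t$ is $X$-invariant, and $X_s$ multiplies it by $3$. Whether its reduction under $X$ is nontrivial is left open in~\cite[Section~5.1.1]{IV}.

Put $\zeta=x-y^2/t$ and $w=f+2xy^2/t^2-y^4/t^3$. In the variables $t,\zeta,y,f$, the system $\E_X$ reads
\[
f_y=0,\qquad 2f_{t\zeta}=-f_\zeta f_{\zeta\zeta}-2f_\zeta/t+4\zeta/t^2,
\]
so it is regular. With the usual orders as weights,
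\[
\sigma_0=\xi_y^2-2\xi_t\xi_x-w_x\xi_x^2,\qquad\sigma_1=-t(2y\xi_x+t\xi_y).
\]
On the plane $\sigma_1=0$ we have $\sigma_0=\xi_x\big((4y^2/t^2-w_x)\xi_x-2\xi_t\big)$, which vanishes on two lines. Thus $\langle X\rangle$ is transversal. Since $1/t\neq0$, Theorem~\ref{T2} shows that \emph{the reduction of $\Omega$ is nontrivial}.

The equation has the Lagrangian density $w_tw_x+w_x^3/6-w_y^2/2$, and
\begin{equation}\label{LRTop}
l_\varphi+\Phi_X^*=0,\qquad l_{\varphi_s}+\Phi_{X_s}^*=3 .
\end{equation}
So $X$ is variational. Its Noether conservation law $\Omega_X\neq0$ has the cosymmetry $\varphi$ and is invariant under both $X$ and $X_s$. It reduces to zero by Theorem~\ref{T2}. Hence $\Omega+\Omega_X$ is not rescaled by $X_s$, although its reduction is nontrivial and invariant. This shows that the hypothesis of~\eqref{oldshift} is not necessary.

Now take the non-unimodular algebra $\g=\langle X_s,X\rangle$ on the domain $t>0$, $\zeta>0$. The system $\Eg$ is given by $f=\phi(\zeta)/t$ and $\phi'\phi''=4\zeta$, so $\phi'\neq0$. The additional symbol is $2t\xi_t+y\xi_y$. On the line where both linear symbols vanish, $\sigma_0=-\phi'\xi_x^2/t$. Therefore $\g$ is transversal.

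By~\eqref{action} and~\eqref{LRTop}, $\Omega_L$ is admissible. So Theorem~\ref{T3} gives a symplectic form, even though $X_s$ is not variational. To find it, note that $\Red(\Omega)=\pm(\phi'^2-4\zeta^2)$, by Remark~\ref{Rtwo} and~\cite[Section~5.1.2]{IV}. The Noether symmetry $t^{-1}\partial_w$ of $\Omega$ commutes with $\g$ and restricts to $\partial_\phi$. Theorem~\ref{T1}(b) then yields
\[
\Red(\Omega_L)=\pm2\phi'\,d_v\phi\wedge d_v\phi' .
\]

\subsection{The potential Boussinesq system}

For the system $u_t=v_x$, $v_t=\frac83uu_x+\frac13u_{xxx}$, the symmetry $X$ of~\cite[Section~5.2]{IV} has the characteristic $(v_{xxx}+\ldots,\ \frac13u_{xxxxx}+\ldots)$. Take $(\epsilon_t,\epsilon_x)=(2,1)$, $\mu=(2,3)$, $\nu=(4,5)$ and $\delta_1=4$. Then
\[
\det\sigma_0=\xi_t^2-\xi_x^4/3,\qquad\det\sigma_1=-\xi_x^8/3 ,
\]
so $\langle X\rangle$ is transversal, and~\eqref{rank} gives $N=8$.

The scaling symmetry has $\tau(X_s)=4$. Its lift gives $u,v,p_1,p_2$ the scaling weights $2,3,-1,-2$. For the Hamiltonian operator with $s(u)=p_{2x}$ and $s(v)=p_{1x}$, this means $b=-3$. By Theorem~\ref{T4}, $\widetilde X_s$ multiplies $P$ by $-7$. These values agree with the eight fiber coordinates and with the bivector $3\partial_u\wedge\partial_{u_{xxx}}+\partial_v\wedge\partial_{v_x}+\ldots$ listed in~\cite{IV}.

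\subsection{A simple algebra of higher symmetries}

Consider the Schr\"odinger equation $iu_t+\frac12\Delta u=0$ in three space variables for $t>0$, as a real system with $n=4$ and $m=2$. The operators $B_j=-i\partial_{x^j}$ and $G_j=x^j-tB_j$ commute with $i\partial_t+\frac12\Delta$ and satisfy $i[B_j,G_k]=\delta_{jk}$. Put
\begin{gather*}
A_+=G_1B_2+G_2B_3+\tfrac12G_3^2,\qquad A_-=5G_2B_1+8G_3B_2-\tfrac92B_3^2,\\
A_0=5G_1B_1+3G_2B_2+G_3B_3-\tfrac{9i}2 .
\end{gather*}
These operators are formally self-adjoint, and
\[
i[A_0,A_\pm]=\pm2A_\pm,\qquad i[A_+,A_-]=A_0 .
\]
Hence the symmetries with the characteristics $iA_\pm u$ and $iA_0u$ span an algebra $\g\cong\mathfrak{sl}_2(\R)$. By self-adjointness, they preserve the conservation law with density $|u|^2$ and the presymplectic structure of the standard Lagrangian.

Take $\epsilon=(2,1,1,1)$, $\mu_j=0$ and $\nu_a=\delta_i=2$. Up to an invertible matrix factor, the symbols of the three symmetries are
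\[
q_+=\xi_1\xi_2+\xi_2\xi_3-\tfrac t2\xi_3^2,\qquad
q_-=5\xi_1\xi_2+8\xi_2\xi_3+\tfrac9{2t}\xi_3^2,\qquad
q_0=5\xi_1^2+3\xi_2^2+\xi_3^2 .
\]
No nontrivial combination of them is a multiple of $\xi_1^2+\xi_2^2+\xi_3^2$. So no nonzero element of $\g$ is equivalent to a point symmetry.

Let $\xi\in\mathbb C^3$ be a common zero. If $\xi_3=0$, then $\xi_1\xi_2=0$, and $q_0=0$ gives $\xi=0$. Otherwise normalize $\xi_3=1$. Then $q_--5q_+=0$ gives $3\xi_2=-\frac9{2t}-\frac{5t}2$, a nonzero real number. Next, $q_+=0$ shows that $\xi_1$ is real, which contradicts $q_0=0$. At $\xi=0$, the matrix $\sigma_0$ is singular only for $\xi_t=0$. Thus $\g$ is transversal.

To check regularity, use the linearity of the equations and run the proof of Lemma~\ref{L2} with $C^\infty(M)$ in place of $\A$ and $u^j_\alpha$ in place of $\theta^j_\alpha$. It shows that linear functions modulo differential consequences of the equations form a projective module of rank $4\cdot8/2=16$. Hence $\Eg$ is a vector bundle of real rank $16$ over the contractible base $M$, embedded in $J^k(\pi)$ for large $k$. Hadamard's lemma gives the second regularity condition.

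The invariant solutions therefore form a complex vector space of dimension $8$. Three steps of~\eqref{descent} reduce the conservation law to a first integral $I$, which we normalize to vanish on the zero solution. The symmetries with characteristics $u$ and $iu$ commute with $\g$ and multiply the law by $2$ and $0$. By~\eqref{shift}, $I$ is homogeneous of degree two and phase invariant, so it is a Hermitian form. The cosymmetry is proportional to $iu$. By Theorem~\ref{T3}(a), $dI$ vanishes only on the zero solution, so this Hermitian form is nondegenerate. By Theorem~\ref{T3}(b), the space of invariant solutions is also symplectic.

\section{Discussion}

The number $a$ in the shift rule of~\cite{IV} is the trace $\tau$ of the action on the reducing algebra. In this form the rule needs no solvability. Under reduction, the weight of a variational form changes by $\tau$ and the weight of a Hamiltonian operator changes by $-\tau$. For a transversal algebra, the reduction of a variational form retains exactly the restriction of its characteristic to $\Eg$.

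The results have limits. As in~\cite{IV}, the regularity of $\Eg$ is a hypothesis. Theorems~\ref{T2}--\ref{T4} also require $\ell$-normality and transversality. This excludes gauge systems, and it excludes actions with continuous isotropy, such as rotations of $\R^3$. For point symmetries the latter are treated in~\cite{AF} by means of relative Lie algebra cohomology, and a relative version of~\eqref{descent} for higher symmetries remains to be found. Finally, Theorem~\ref{T2}(a) describes $E_1^{1,n-1-r}(\Eg)$ through cosymmetries defined only along $\Eg$. We have not determined which of them extend to admissible cosymmetries of $\E$.

\appendix

\section{Proof of Lemma~\ref{L2}}\label{App}

We use two observations.

\smallskip\noindent
(A) Suppose that a finite complex $C_k\to\ldots\to C_0$ of finitely generated projective $\A$-modules has no homology in positive degrees at each point of $\Eg$. Then the same holds over $\A$, and its zeroth homology is projective. Indeed, by regularity $\A$ is the union of the algebras of smooth functions on the finite jet images of $\Eg$. The complex is defined over one of these manifolds. There it is a complex of vector bundles that is exact in positive degrees, so it splits.

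\smallskip\noindent
(B) Suppose that a complex has an exhaustive increasing filtration, bounded below, whose associated graded complex has no homology in positive degrees. Then the complex has none either, and $\operatorname{gr}H_0=H_0(\operatorname{gr})$. This follows by induction on the filtration. If all graded pieces of $H_0$ are projective, then $H_0$ is isomorphic to their direct sum and is projective.

\smallskip
Filter $\Pp$ and $\Pp'$ by weight, giving $\eta^a_\alpha$ the weight $\nu_a+\sum_i\epsilon_i\alpha_i$. All graded pieces are free of finite rank. Let $S=\R[\xi_1,\ldots,\xi_n]$ with $\deg\xi_i=\epsilon_i$. Since $\epsilon_i>0$, the operator $D_i$ acts on the graded modules as multiplication by $\xi_i$. At a point of $\Eg$, the map $\operatorname{gr}\ell$ is therefore the multiplication of rows in $S^m$ by $\sigma_0$. It is injective by condition~2. By (A) and (B), the sequence~\eqref{res1} is exact, and $\M$ and its graded pieces are projective. The fiber of $\operatorname{gr}\M$ at the point is
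\[
G=S^m/S^m\sigma_0 .
\]

The action of $X_i$ raises the filtration of $\M$ by at most $\delta_i$. It induces an $S$-linear endomorphism $z_i$ of $G$ of degree $\delta_i$, given by $\sigma_i$. By condition~1, the $z_i$ commute. Filter $\Lambda^\bullet\g\otimes\M$ by giving $X_i$ the weight $\delta_i$. Again by condition~1, the terms of $\partial$ containing brackets strictly lower the weight. So the associated graded complex at the point is the Koszul complex of $z_1,\ldots,z_r$ on $G$.

We claim that this Koszul complex has no homology in positive degrees. We may assume $G\neq0$. Over $S$, the module $G$ has projective dimension at most one and is annihilated by $\det\sigma_0\neq0$. By the Auslander--Buchsbaum formula, it is Cohen--Macaulay of dimension $n-1$. The same is true over the positively graded ring $S[z_1,\ldots,z_r]$, because the image of this ring in $\operatorname{End}_S G$ is finite over $S$.

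The module $G/(z_1,\ldots,z_r)G$ is the quotient of $S^m$ by the rows of $\sigma_0,\ldots,\sigma_r$. Its complex support is the set in condition~3, so its dimension is at most $n-1-r$. A sequence of $r$ homogeneous elements of positive degree that lowers the dimension of a graded Cohen--Macaulay module by $r$ is regular on it~\cite[Theorem~2.1.2]{BH}. This proves the claim. By (A) and (B), the sequence~\eqref{res2} is exact and $\N\cong\operatorname{gr}\N$ is projective.

These resolutions show that, at every point, the fiber of $\operatorname{gr}\N$ has the Hilbert series
\[
\Big(\sum_jT^{\mu_j}-\sum_aT^{\nu_a}\Big)\frac{\prod_{i=1}^r(1-T^{\delta_i})}{\prod_{i=1}^n(1-T^{\epsilon_i})}\,.
\]
If $r=n-1$, the fiber has finite length, so this series is a Laurent polynomial. It does not depend on the point. Hence only finitely many graded pieces of $\N$ are nonzero, and $\N$ is finitely generated. Its rank is the limit of the series as $T\to1$, which is~\eqref{rank}.\qed

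\end{document}
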